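\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notation}{Notation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Conformal snowflakes and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal maps with nearly extremal integral means can be sought among fractals of a very special form. A theorem of Beliaev and Smirnov says that {\em random conformal snowflakes} with smooth building blocks come arbitrarily close to the {\em universal integral means spectrum}.

We give a short proof of this theorem for all real exponents. Parseval's identity bounds the spectrum of a snowflake from below in terms of finitely many Laurent coefficients attached to its building block. The bound loses no constants, and the theorem follows from it without any estimates of capacity or distortion.
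\end{abstract}

\section{Introduction}

Since the work of Carleson and Jones \cite{CaJo} and of Makarov \cite{Makarov}, it has been understood that a number of extremal problems for conformal maps can be restricted to self-similar domains. Results of this type go under the name of {\em fractal approximation}. Beliaev and Smirnov \cite{BeSm} proved one for a class of random fractals, each of which is specified by one smooth map and one integer. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Integral means}

Let $\D_-=\{|z|>1\}$, and let $g$ map $\D_-\cup\{\infty\}$ conformally onto a domain $\Omega$, with $g(\infty)=\infty$. The {\em integral means spectrum} of $g$ and the {\em universal spectrum} are
$$
\beta_g(t)=\limsup_{r\to1+}
\frac{\log\int_0^{2\pi}|g'(re^{i\theta})|^t\,d\theta}{|\log(r-1)|},
\qquad
B(t)=\sup_g\beta_g(t),\qquad t\in\R .
$$
Other simply connected domains with compact boundary in $\C$ give nothing new. Indeed, if $g(\infty)\neq\infty$, then passing to $1/(g-g(\infty))$ changes $|g'|$ near the unit circle only by a factor bounded away from $0$ and $\infty$. It is classical that $0\le B(t)<\infty$.

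The function $B$ is still not known. Following two preprints of OpenAI \cite{OpenAI}, Binder, Ivrii, Prause and Smirnov \cite{BIPS} recently showed that $B(t)\le t^2/4$ for $|t|\le2$. In the other direction, snowflakes have produced the computer-assisted estimate $B(1)>0.23$, see \cite{BeSm,Beliaev}. That computation is separate from the approximation theorem, and we do not revisit it.

\subsection{Approximation by random fractals}

The {\em average spectrum} $\bar\beta(t)$ of a random conformal map $f$ is the supremum of those $\beta$ for which
\begin{equation}\label{eq:average}
\int_1 (r-1)^{\beta-1}\int_0^{2\pi}\E\,|f'(re^{i\theta})|^t\,d\theta\,dr
\end{equation}
diverges at $r=1$. The approximation theorem, Theorem 4.1 in the arXiv version of \cite{BeSm}, asserts that for every $t$ there are snowflakes with smooth building blocks for which $\bar\beta(t)$ exceeds any given number smaller than $B(t)$.

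The only earlier proof known to us is the original one. It uses subharmonicity to prepare a block whose integral means are large throughout an annulus of width about $1/k$, where $k$ is the integer parameter of the snowflake. The capacity of the block has to be bounded independently of $k$, so that growth estimates force the inner generations into this annulus. An induction over the finite approximations follows. A constant is lost at each step and is absorbed by taking $k$ large.

We do not need to know where the inner generations land. We replace $|f'|^t$ by $|zf'/f|^t|f|^{-2}$. For this quantity, adding a generation is described by Parseval's identity, and the trivial bound $|f|>1$ gives an inequality with no loss. It holds for every $k$ and applies directly to the limiting map. It also involves only $k$ coefficients of the block, so smoothing the block requires no estimates.

Several ingredients come from earlier work. Iterated composition of root transforms is due to Pommerenke \cite{Pommerenke}. Its random version, the stationarity of that version, and the idea of averaging over the outermost rotation are from \cite{BeSm}. Treating integral means as Hilbert space norms of $(f')^{t/2}$ is standard, see for instance \cite{HeSh}, and mixed means of $|f'|^p/|f|^q$ are studied in \cite{DHLZ}. What we add is the inequality of Lemma \ref{l:parseval} and the resulting Theorem \ref{thm:spectrum}. No result of these papers is used in the proofs.

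Section \ref{sec:def} recalls the construction and checks that it converges. Section \ref{sec:spectrum} contains the lower bound for the spectrum, and Section \ref{sec:approximation} deduces the approximation theorem. In Appendix \ref{sec:appendix} we verify that $B(t)$ can be computed over maps omitting the unit disc, a normalization which is implicit in the original proof.

\section{The snowflake}
\label{sec:def}

Let $\Sigma'$ be the class of univalent maps $\phi:\D_-\to\D_-$ with $\phi(z)=bz+O(1)$ at infinity and $b>0$. Such a map can be written as $\phi(z)=ze^{u(z)}$, where $u$ is holomorphic in $\D_-\cup\{\infty\}$ and $u(\infty)$ is real.

\begin{notation}
The rotations and the Koebe root transforms of $\phi$ are
$$
\phi_\theta(z)=e^{i\theta}\phi(e^{-i\theta}z),\qquad
K_n\phi(z)=\phi(z^n)^{1/n}=ze^{u(z^n)/n}.
$$
\end{notation}

These maps again belong to $\Sigma'$. Comparing powers and leading coefficients, one sees that $K_n(\phi\circ\psi)=K_n\phi\circ K_n\psi$ and $K_nK_m=K_{nm}$.

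We call $\phi\in\Sigma'$ an {\em analytic block} if it extends holomorphically to a neighbourhood of $\{|z|\ge1\}$. These are the only blocks we shall use.

\begin{definition}
Given an analytic block $\phi$, an integer $k\ge2$ and angles $\theta_0,\theta_1,\dots$, put
$$
\Phi_n=K_{k^n}\phi_{\theta_n},\qquad f_n=\Phi_0\circ\dots\circ\Phi_n .
$$
The {\em conformal snowflake} is $f=\lim f_n$. It is called {\em random} when the angles are independent and uniform on $[0,2\pi]$.
\end{definition}

The following basic facts appear in \cite{BeSm}. We include a proof for completeness.

\begin{lemma}\label{l:snowflake}
The maps $f_n$ converge locally uniformly to a map $f\in\Sigma'$, and $|f(z)|\le C|z|$ with $C$ independent of the angles. If $\tilde f$ is the snowflake with the angles $\theta_1,\theta_2,\dots$, then
\begin{equation}\label{eq:shift}
f=\phi_{\theta_0}\circ K_k\tilde f .
\end{equation}
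\end{lemma}

\begin{proof}
For an analytic block $M=\sup|u|$ is finite, and $\operatorname{Re}u\ge0$ by the minimum principle. Since $\Phi_n(z)=z\exp\big(k^{-n}u(e^{-i\theta_n}z^{k^n})\big)$, we have
$$
|z|\le|f_n(z)|\le e^{2M}|z| ,
$$
and $\Phi_n(z)-z=O(k^{-n})$ on compact subsets of $\D_-$. By Cauchy's estimate the $f_n'$ are uniformly bounded on compact sets, so there
$$
f_n(z)-f_{n-1}(z)=f_{n-1}(\Phi_n(z))-f_{n-1}(z)=O(k^{-n}).
$$
Thus $f_n$ converges, and by the maximum principle $f_n(z)/z$ converges uniformly near infinity as well. The limit inherits the two-sided bound, so it is not constant and belongs to $\Sigma'$ by Hurwitz's theorem. Finally, \eqref{eq:shift} is the limit of the identities $f_n=\phi_{\theta_0}\circ K_k\tilde f_{n-1}$.
\end{proof}

\section{A lower bound for the spectrum}
\label{sec:spectrum}

From now on $t\in\R$ is fixed. For $\phi\in\Sigma'$ the function $D\phi(z)=z\phi'(z)/\phi(z)$ has no zeros in $\D_-\cup\{\infty\}$ and equals $1$ at infinity. We use the branch of $(D\phi)^{t/2}$ which equals $1$ there.

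\begin{notation}
Define $a_n=a_n(\phi)$, $\lambda_k(\phi)$ and $W_\phi$ by
$$
\frac{(D\phi(z))^{t/2}}{\phi(z)}=\sum_{n=1}^\infty a_nz^{-n},\qquad
\lambda_k(\phi)=\sum_{n=1}^k|a_n|^2,\qquad
W_\phi=\frac{|D\phi|^t}{|\phi|^2}.
$$
\end{notation}

Note that $\lambda_k(\phi)>0$, because $a_1=1/b$. Parseval's identity reads
\begin{equation}\label{eq:parseval}
\int_0^{2\pi}W_\phi(re^{i\theta})\,\frac{d\theta}{2\pi}
=\sum_{n=1}^\infty|a_n|^2r^{-2n},\qquad r>1 .
\end{equation}
Since $W_\phi=|z|^t|\phi|^{-t-2}|\phi'|^t$ and $|\phi|>1$, we also have
\begin{equation}\label{eq:compare}
W_\phi(z)\asymp|\phi'(z)|^t,\qquad 1<|z|\le e,
\end{equation}
with constants depending only on $t$ and on an upper bound for $|\phi|$ in this annulus.

The next lemma is the heart of the proof.

\begin{lemma}\label{l:parseval}
For all $\phi,f\in\Sigma'$, $k\ge2$ and $z\in\D_-$,
$$
\int_0^{2\pi}W_{\phi_\theta\circ K_kf}(z)\,\frac{d\theta}{2\pi}
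\ \ge\ \lambda_k(\phi)\,W_f(z^k).
$$
\end{lemma}

\begin{proof}
Put $\zeta=K_kf(z)$, so that $\zeta^k=f(z^k)$. We have $D(K_kf)(z)=(Df)(z^k)$, and the chain rule gives
$$
W_{\phi_\theta\circ K_kf}(z)=W_\phi(e^{-i\theta}\zeta)\,|(Df)(z^k)|^t .
$$
As $|\zeta|>1$, it follows from \eqref{eq:parseval} that the mean of the first factor is
$$
\sum_{n=1}^\infty|a_n|^2|\zeta|^{-2n}
\ \ge\ \lambda_k(\phi)\,|\zeta|^{-2k}
=\frac{\lambda_k(\phi)}{|f(z^k)|^2}. \qedhere
$$
\end{proof}

\begin{theorem}\label{thm:spectrum}
The random snowflake with an analytic block $\phi$ and an integer $k\ge2$ satisfies
$$
\bar\beta(t)\ge\frac{\log\lambda_k(\phi)}{\log k}.
$$
\end{theorem}

\begin{proof}
Define $\beta$ by $k^\beta=\lambda_k(\phi)$. In \eqref{eq:shift} the map $\tilde f$ is independent of $\theta_0$ and has the same law as $f$. Hence Lemma \ref{l:parseval} gives $\E W_f(z)\ge k^\beta\,\E W_f(z^k)$. Integrating over circles, we get
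$$
m(x)\ge k^\beta m(kx),\qquad\text{where}\quad
m(x)=\int_0^{2\pi}\E W_f(e^{x+iy})\,dy>0,\quad x>0 .
$$
The substitution $x\mapsto kx$ now shows that the positive quantities
$$
\int_{k^{-n-1}}^{k^{-n}}x^{\beta-1}m(x)\,dx,\qquad n=0,1,2,\dots,
$$
do not decrease with $n$. So $\int_0x^{\beta-1}m(x)\,dx$ diverges at $0$. By Lemma \ref{l:snowflake}, the estimate \eqref{eq:compare} holds for $f$ with non-random constants. Putting $r=e^x$, we conclude that \eqref{eq:average} diverges at $r=1$.
\end{proof}

\begin{rem}
In \cite[Section 3]{BeSm} the spectrum is estimated by applying an integral operator $P$ to a positive test function, which in practice is found numerically. In that language, the computation in Lemma \ref{l:parseval} says that the single function $\nu(r)=r^{-1-t}$ satisfies $P\nu\ge\lambda_k(\phi)\nu$ on all of $(1,\infty)$, for every block and every $k$.
\end{rem}

\section{Approximation of the universal spectrum}
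\label{sec:approximation}

We can now prove the theorem of Beliaev and Smirnov.

\begin{theorem}\label{thm:approximation}
Let $t\in\R$ and $\epsilon>0$. For some analytic block $\phi$ and some integer $k\ge2$, the random snowflake has $\bar\beta(t)>B(t)-\epsilon$. In particular, $\phi$ can be taken in $\Sigma'\cap C^\infty(\{|z|\ge1\})$.
\end{theorem}

All that is left is to find a block with large $\lambda_k$.

\begin{lemma}\label{l:abel}
If $h\in\Sigma'$ and $-1<\gamma<\beta_h(t)$, then $\lambda_k(h)>k^\gamma$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Otherwise $\lambda_n(h)=O(n^\gamma)$, and summation by parts gives
$$
\sum_{n=1}^\infty|a_n(h)|^2r^{-2n}
=(1-r^{-2})\sum_{n=1}^\infty\lambda_n(h)r^{-2n}
=O\big((r-1)^{-\gamma}\big),\qquad r\to1+.
$$
By \eqref{eq:parseval} and \eqref{eq:compare} this means that $\beta_h(t)\le\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approximation}]
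We may assume that $\epsilon<1$, so that $\gamma=B(t)-\epsilon>-1$. Choose $h\in\Sigma'$ with $\beta_h(t)>\gamma$ (Lemma \ref{l:normalization} below), and then $k\ge2$ with $\lambda_k(h)>k^\gamma$. For $s>1$ the map $\phi(z)=h(sz)$ is an analytic block, and $a_n(\phi)=s^{-n}a_n(h)$. Hence
$$
\lambda_k(\phi)\ge s^{-2k}\lambda_k(h)>k^\gamma
$$
when $s$ is close enough to $1$. Theorem \ref{thm:spectrum} gives $\bar\beta(t)>\gamma$.
\end{proof}

\section{Appendix: maps omitting the disc}
\label{sec:appendix}

The complement of a domain $\Omega$ may have empty interior, and then no affine change puts its Riemann map in $\Sigma'$. We open up the complement with the inverse Joukowski map, a form of the square root trick from the proof of the Riemann mapping theorem.

\begin{lemma}\label{l:normalization}
For every $t\in\R$ we have $B(t)=\sup_{h\in\Sigma'}\beta_h(t)$.
\end{lemma}

\begin{proof}
Let $g$ be any map from the definition of $B(t)$. It omits a continuum, and it is bounded in the annulus $A=\{1<|z|\le2\}$. Take two omitted values $p\ne q$. The function $(g-p)(g-q)/z^2$ is holomorphic and has no zeros in the simply connected domain $\D_-\cup\{\infty\}$. So we can define
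$$
R=\sqrt{(g-p)(g-q)},\qquad \psi=2g-p-q+2R,
$$
with $R/g\to1$ at infinity. Since $\psi\cdot(2g-p-q-2R)=(p-q)^2$, the function $\psi$ has no zeros, and direct computation gives
$$
\psi+\frac{(p-q)^2}{\psi}=4g-2p-2q,\qquad \frac{\psi'}{\psi}=\frac{g'}{R}.
$$
The first identity shows that $\psi$ is univalent and that $|\psi|\asymp1$ in $A$. As $\psi\sim4g$ at infinity, $|\psi|$ is bounded away from zero in all of $\D_-$. Thus a constant multiple $h_{p,q}$ of $\psi$ belongs to $\Sigma'$. By the second identity, $|h_{p,q}'|\asymp|g'|/|R|$ in $A$.

Now take four distinct omitted values $p,q,p^*,q^*$, and let $2\delta$ be the least distance between them. For each $z\in A$, at most one of the four lies at distance less than $\delta$ from $g(z)$. So for one of the two pairs we have $\delta\le|R(z)|\le\mathrm{const}$. Whatever the sign of $t$, it follows that
$$
|g'|^t\le\mathrm{const}\,\big(|h_{p,q}'|^t+|h_{p^*,q^*}'|^t\big)\quad\text{in }A .
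$$
Therefore $\beta_g(t)\le\max\{\beta_{h_{p,q}}(t),\beta_{h_{p^*,q^*}}(t)\}$, which proves that $B(t)\le\sup_{\Sigma'}\beta_h(t)$. The reverse inequality is trivial.
\end{proof}

\end{document}
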